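# A short proof of unconditional well-posedness for generalized KdV on a bounded background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palacios proved that the generalized Korteweg–de Vries equation is unconditionally locally well-posed for $H^s(\mathbb R)$ perturbations, $s>1/2$, of a bounded background. We give a short proof based on the $L^2$ energy identity, the chain rule and one trilinear estimate. It needs no power series, no Bourgain-space estimates and no separate theory for smooth data. It applies to every smooth nonlinearity and also gives Lipschitz dependence in $L^2$.

## 1. Introduction

Let $L=\partial_t+\partial_x^3$. We seek real solutions of $Lv+\partial_xf(v)=0$ of the form $v=\Psi+u$, where $\Psi(t,x)$ is a given bounded real function. Put
$$F(u)=f(u+\Psi)-f(\Psi),\qquad G=L\Psi+\partial_xf(\Psi).$$
The problem becomes
$$Lu+\partial_xF(u)+G=0,\qquad u(0)=u_0. \tag{1}$$

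Fix $s>1/2$ and any $\sigma$ with $1/2<\sigma<\min(s,1)$. We assume that, for some non-integer $\rho>s$,
$$f\in C^\infty(\mathbb R;\mathbb R),\qquad \Psi\in L^\infty(\mathbb R;C^{\rho+1}),\qquad G\in L^\infty(\mathbb R;H^\rho). \tag{H}$$
Here $C^\alpha$ is the Hölder space of bounded functions on $\mathbb R$. Solutions are understood in the sense of distributions.

**Theorem.** *Assume (H). For every $R>0$ there is $T\in(0,1]$ with the following properties.*

1. *For each $u_0\in H^s$ with $\|u_0\|_{H^\sigma}\le R$, problem (1) has a solution*
$$u\in C([0,T];H^s)\cap X^{s-1,1}_T\cap\bigcap_{r<s}L^4(0,T;W^{r,\infty}).$$
2. *On any interval $[0,T']$, problem (1) has at most one solution in $L^\infty(0,T';H^s)$.*
3. *On the set of data in part 1, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$ and Lipschitz from $L^2$ to $C([0,T];L^2)$.*

The Bourgain space $X^{s-1,1}$ has norm $\|U(-t)u\|_{H^1_tH^{s-1}_x}$, where $U(t)=e^{-t\partial_x^3}$, and $X_T^{s-1,1}$ is its restriction to $[0,T]$. It appears only in the last lines of the proof.

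### Previous results

For KdV on time-independent, bore-like backgrounds, well-posedness was proved by Iorio, Linares and Scialom [ILS] for regular data and by Gallo [G] for $s>1$.

The general result is the main theorem of Palacios [P, Theorem 1.2]. He assumes that $f$ is entire, that $\Psi_t\in L^\infty$, and that $\Psi\in L^\infty W^{s+1+\delta,\infty}$ and $G\in L^\infty H^{s+\delta}$ for some $\delta>0$. These assumptions imply (H) for every non-integer $\rho\in(s,s+\delta)$, so the theorem above contains his.

His proof uses the improved energy method of Molinet and Vento [MV]. It expands $f$ in a power series and treats each monomial by a case analysis of frequencies and modulations. This is done once for solutions, in frequency-weighted $H^s$ spaces, and again for differences, in $H^{s-1}$. Existence starts from a separate theory for $s>3/2$. I know of no other proof for general backgrounds.

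For $\Psi=0$ and entire $f$, Molinet and Tanaka [MT1, MT2] obtain the range $s>1/2$ as part of a theory that also covers the torus and weaker dispersion. They combine short-time bilinear estimates with the power series expansion and Bourgain-space estimates.

### What is new

The difference $w$ of two solutions satisfies $Lw+\partial_x(aw)=0$, where $a$ is a smooth function of $\Psi$ and the two solutions. Formally,
$$\frac{d}{dt}\int w^2=-\int a_xw^2 .$$
The classical energy method requires $a_x\in L^1_tL^\infty_x$, which is not available at this regularity. We show that the time integral of the right side is nevertheless $O(T^{1/2}\|w\|_{L^\infty L^2}^2)$.

By the chain rule, it suffices to estimate $\iint b\,u_xw^2$, where $b$ is another smooth function of $\Psi$ and the solutions. **We do not expand $b$, and we use no equation for it.** Its high frequencies are small because it is Hölder continuous. Its low frequencies force two of the other three factors to have different group velocities, so a bilinear estimate applies.

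This one estimate, Proposition 4, gives uniqueness and controls the main term of the a priori bound. It replaces both multilinear analyses in [P]. The analyticity of $f$ and the hypothesis on $\Psi_t$ become unnecessary.

The other ingredients are known. Strichartz estimates on frequency-dependent time intervals were used in this way by Koch and Tzvetkov [KT], and their bilinear counterparts by Molinet and Tanaka. Lemma 1 is a Moser-type estimate. The continuity argument is that of Bona and Smith [BS] in dyadic form; see [ABITZ] for an abstract version. We prove the forms we need.

Apart from textbook facts, we quote only the linear Strichartz estimate of Kenig, Ponce and Vega [KPV]:
$$\big\||\partial_x|^{1/4}U(t)\phi\big\|_{L^4(\mathbb R;L^\infty)}\lesssim\|\phi\|_{2}. \tag{2}$$

## 2. Notation and a composition estimate

Constants may depend on $f,\sigma,s,\rho$, the norms in (H), and the regularity exponents in use. Other dependence is shown by subscripts. Mixed norms $L^pX$ are taken over $[0,T]$ with $T\le1$, and constants never depend on $T$.

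The *spectrum* of a function is the support of its Fourier transform in $x$. A function is *band-limited* if its spectrum lies in a bounded set independent of $t$.

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\lambda>0$, let $P_{\le\lambda}$ have symbol $\chi(\xi/\lambda)$, and let $P_{>\lambda}=1-P_{\le\lambda}$. The letters $M,N$ range over $1,2,4,\dots$. Put $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We use the Besov norms
$$\|z\|_{B^r}=\sup_N N^r\|P_Nz\|_2 .$$
Thus $H^r\subset B^r\subset H^{r'}$ for $r'<r$, and $B^\sigma\subset L^\infty\cap H^{1/2}$.

We use the Bernstein and Gagliardo–Nirenberg inequalities. For non-integer $\alpha>0$, we also use the bound $\|P_{>\lambda}b\|_\infty\lesssim\lambda^{-\alpha}\|b\|_{C^\alpha}$ and the fact that composition with a smooth function preserves bounded subsets of $C^\alpha$.

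Define the seminorms
$$\kappa_N(z)=\|P_{>N}z\|_2+N^{-\rho}\|P_{\le N}z\|_{B^\rho}.$$
They satisfy
$$\kappa_N(z)\le\sum_{M>N}\|P_Mz\|_2+\sup_{M\le2N}(M/N)^\rho\|P_Mz\|_2 .$$
Summing a geometric series, and using Young's inequality for sequences with $0<s<\rho$, gives
$$\kappa_N(z)\lesssim N^{-r}\|z\|_{B^r}\quad(0<r\le\rho),\qquad \sum_NN^{2s}\kappa_N(z)^2\lesssim\|z\|_{H^s}^2. \tag{3}$$

**Lemma 1.** *Let $g\in C^\infty(\mathbb R)$, and let $z\in L^2$ be real with $\|z\|_\infty\le K$. At almost every time, $Z=g(z+\Psi)-g(\Psi)$ satisfies $\|P_NZ\|_2\lesssim_{g,K}\kappa_N(z)$. Consequently,*
$$\|Z\|_{B^r}\lesssim_{g,K}\|z\|_{B^r}\quad(0<r\le\rho),\qquad \|Z\|_{H^s}\lesssim_{g,K}\|z\|_{H^s}.$$

*Proof.* The case $N=1$ follows from $|Z|\lesssim|z|$. For $N\ge2$, put $H(p,q)=g(p+q)-g(q)$, $\zeta=P_{\le N}z$ and $\psi=P_{\le N}\Psi$. Since $H(0,q)=0$, every $\partial_q^kH$ is $O(|p|)$ on bounded sets. Hence
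$$\|Z-H(\zeta,\psi)\|_2\lesssim\|z-\zeta\|_2+\|\zeta\|_2\|\Psi-\psi\|_\infty\lesssim\kappa_N(z).$$
Fix an integer $m>\rho$. By Bernstein's inequality, it remains to show
$$\|\partial_x^mH(\zeta,\psi)\|_2\lesssim N^{m-\rho}\|\zeta\|_{B^\rho}. \tag{4}$$

Put $\gamma=1-\rho/m$. For integers $0\le j\le m$ we have $\sum_{M\le2N}M^{j-\rho}\lesssim N^{\max(j-\rho,0)}\le N^{\gamma j}$. Therefore
$$\|\partial_x^j\zeta\|_2\lesssim N^{\gamma j}\|\zeta\|_{B^\rho},\qquad\|\partial_x^j\psi\|_\infty\lesssim N^{\gamma j}.$$
Each term in the chain rule expansion of $\partial_x^mH(\zeta,\psi)$ is a product of a bounded coefficient, derivatives of $\zeta$ of some total order $j$, and derivatives of $\psi$ of total order $m-j$. If $j\ge1$, the product of the derivatives of $\zeta$ has $L^2$ norm $\lesssim_K\|\partial_x^j\zeta\|_2$. This follows from Hölder's inequality and the Gagliardo–Nirenberg inequality
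$$\|\partial_x^i\zeta\|_{2j/i}\lesssim\|\zeta\|_\infty^{1-i/j}\|\partial_x^j\zeta\|_2^{i/j}\qquad(1\le i\le j).$$
If $j=0$, the coefficient is $O(|\zeta|)$. In both cases the term has $L^2$ norm $\lesssim N^{\gamma m}\|\zeta\|_{B^\rho}$, which proves (4). The two consequences follow from (3). ∎

## 3. The key estimate

Set
$$\|w\|_S=\|w\|_{L^\infty L^2}+\|Lw\|_{L^\infty H^{-1}},\qquad \|w\|_{S^r}=\sup_NN^r\|P_Nw\|_S .$$
These norms are invariant under translations in $x$. A spatial Fourier multiplier acts on them with norm at most the supremum of the modulus of its symbol. In Lemmas 2 and 3, functions may be complex-valued.

**Lemma 2.** *(i) For every $N$, $\|P_Nw\|_{L^4L^\infty}\lesssim\|P_Nw\|_S$.*

*(ii) Let $w_1,w_2$ have spectra in sets $E_1,E_2\subset[-2N,2N]$ such that $\big||\xi_1|-|\xi_2|\big|\ge N/8$ on $E_1\times E_2$. Then*
$$\|w_1w_2\|_{L^2L^2}\lesssim N^{-1/2}\|w_1\|_S\|w_2\|_S .$$

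*Proof.* We start with free waves. If $\phi_j$ has spectrum in $E_j$, then
$$U(t)\phi_1\cdot U(t)\phi_2=c\iint e^{ix(\xi_1+\xi_2)+it(\xi_1^3+\xi_2^3)}\hat\phi_1(\xi_1)\hat\phi_2(\xi_2)\,d\xi_1d\xi_2 .$$
On $E_1\times E_2$, the map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^3+\xi_2^3)$ has Jacobian $3|\xi_1^2-\xi_2^2|\gtrsim N^2$. It is at most two-to-one, because its value determines $\xi_1\xi_2$ when $\xi_1+\xi_2\ne0$. A change of variables and Plancherel's theorem give
$$\|U(t)\phi_1\cdot U(t)\phi_2\|_{L^2(\mathbb R^2)}\lesssim N^{-1}\|\phi_1\|_2\|\phi_2\|_2. \tag{5}$$

Now divide $[0,T]$ into $N$ equal intervals. Let $J$ be one of them, with left endpoint $t_0$, and let $w$ have spectrum in $[-2N,2N]$. For $t\in J$, Duhamel's formula gives the pointwise bound
$$|w(t)|\le|U(t-t_0)w(t_0)|+\int_J|U(t-\tau)Lw(\tau)|\,d\tau .$$
Since $|J|\le1/N$, the data of these free waves satisfy
$$\|w(t_0)\|_2+\int_J\|Lw(\tau)\|_2\,d\tau\lesssim\|w\|_S .$$
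Apply this to $P_Nw$ for $N\ge2$, and to $w_1,w_2$. Minkowski's inequality, (2) and (5) give
$$\|P_Nw\|_{L^4(J;L^\infty)}\lesssim N^{-1/4}\|P_Nw\|_S,\qquad \|w_1w_2\|_{L^2(J;L^2)}\lesssim N^{-1}\|w_1\|_S\|w_2\|_S .$$
Sum the fourth powers, respectively the squares, over the $N$ intervals. For $N=1$, (i) is Bernstein's inequality. ∎

**Lemma 3.** *Let $y_j=P_{N_j}v_j$ for $j=1,2,3$, and let $N=\max_jN_j$. For $0\le t\le T$,*
$$\Big|\int_0^t\!\!\int b\,y_1y_2y_3\Big|\lesssim T^{1/2}N^{-1/2}\big(\|b\|_{L^\infty L^\infty}+\|b\|_{L^4C^{1/2}}\big)\prod_{j=1}^3\|y_j\|_S .$$

*Proof.* The case $N=1$ follows from the Hölder and Bernstein inequalities. Let $N\ge2$, and split $b$ at frequency $N/40$.

The contribution of $P_{>N/40}b$ is at most
$$T^{1/2}\|P_{>N/40}b\|_{L^4L^\infty}\|y_1\|_{L^4L^\infty}\|y_2\|_{L^\infty L^2}\|y_3\|_{L^\infty L^2}.$$
This has the required bound, by Lemma 2(i) and $\|P_{>N/40}b\|_\infty\lesssim N^{-1/2}\|b\|_{C^{1/2}}$.

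For $P_{\le N/40}b$, cut $[-2N,2N]$ into 80 intervals of length $N/20$, and split each $y_j$ accordingly by sharp Fourier projections. A triple of pieces $y_1',y_2',y_3'$ contributes only if their spectra contain points $\xi_1,\xi_2,\xi_3$ with $|\xi_1+\xi_2+\xi_3|\le N/20$.

Relabel so that $|\xi_1|\ge|\xi_2|\ge|\xi_3|$. Then $|\xi_1|\ge N/2$. Two of the three numbers have the same sign, so
$$N/20\ge|\xi_1+\xi_2+\xi_3|\ge2|\xi_3|-|\xi_1| .$$
It follows that $|\xi_1|-|\xi_3|\ge|\xi_1|/2-N/40\ge9N/40$. Since the intervals have length $N/20$, the pair $y_1',y_3'$ satisfies the hypothesis of Lemma 2(ii). The triple therefore contributes at most a constant times
$$\|b\|_{L^\infty L^\infty}\|y_1'y_3'\|_{L^2L^2}\|y_2'\|_{L^2L^2}\lesssim T^{1/2}N^{-1/2}\|b\|_{L^\infty L^\infty}\prod_j\|y_j\|_S .$$
There are at most $80^3$ triples. ∎

For real $z_1,z_2$, define
$$a[z_1,z_2]=\int_0^1f'\big(\Psi+\theta z_1+(1-\theta)z_2\big)\,d\theta ,$$
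so that $F(z_1)-F(z_2)=a[z_1,z_2]\,(z_1-z_2)$.

**Proposition 4.** *Let $z_1,z_2,w_1,w_2$ be real and band-limited, with $\|z_j\|_{S^\sigma}\le A$. Put $a=a[z_1,z_2]$. For $0\le t\le T$,*
$$\Big|\int_0^t\!\!\int a_x\,w_1w_2\Big|\lesssim_AT^{1/2}\|w_1\|_S\|w_2\|_S .$$

*Proof.* Since $\sigma>1/2$, we have $\|z_j\|_{L^\infty L^\infty}\lesssim A$. By Lemma 2(i),
$$\|z_j\|_{L^4C^{1/2}}\lesssim\sum_NN^{1/2}\|P_Nz_j\|_{L^4L^\infty}\lesssim A .$$
The chain rule gives
$$a_x=b_0\Psi_x+b_1\partial_xz_1+b_2\partial_xz_2,$$
where each $b_j$ is a smooth function of $(\Psi,z_1,z_2)$. Smooth functions are Lipschitz on bounded sets, so
$$\|b_j\|_{L^\infty L^\infty}+\|b_j\|_{L^4C^{1/2}}\lesssim_A1 .$$

The function $b_0\Psi_x$ is bounded, so it contributes $\lesssim_AT\|w_1\|_S\|w_2\|_S$. For the other two terms, decompose $\partial_xz_j$, $w_1$ and $w_2$ dyadically. There are $O(\log^2(2N))$ triples with largest frequency $N$, and $\|P_M\partial_xz_j\|_S\lesssim AN^{1-\sigma}$ for $M\le N$. By Lemma 3, the total is
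$$\lesssim_AT^{1/2}\|w_1\|_S\|w_2\|_S\sum_NN^{1/2-\sigma}\log^2(2N),$$
and the series converges. ∎

## 4. Two energy estimates

### Stability

Write $e(z)=Lz+\partial_xF(z)+G$ for the error with which $z$ solves the equation.

**Proposition 5.** *For each $A$ there is $T_1(A)\in(0,1]$ such that the following holds for $T\le T_1(A)$. If $z_1,z_2$ are real and band-limited, with $\|z_j\|_{S^\sigma}\le A$ and $\|e(z_j)\|_{L^\infty H^{-1/2}}\le\varepsilon\le1$, then*
$$\|z_1-z_2\|_{L^\infty L^2}^2\le2\|z_1(0)-z_2(0)\|_2^2+C_A\varepsilon .$$

*Proof.* Put $w=z_1-z_2$, $a=a[z_1,z_2]$ and $e=e(z_1)-e(z_2)$. Then $Lw+\partial_x(aw)=e$. Since $a$ is bounded, $\|w\|_S\lesssim_A\|w\|_{L^\infty L^2}+\varepsilon$. Also $\|w\|_{L^\infty H^{1/2}}\lesssim A$. The energy identity and Proposition 4 give
$$\|w(t)\|_2^2-\|w(0)\|_2^2=-\int_0^t\!\!\int a_xw^2+2\int_0^t\langle e,w\rangle\le C_AT^{1/2}\|w\|_{L^\infty L^2}^2+C_A\varepsilon .$$
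Choose $T_1$ so that $C_AT_1^{1/2}\le1/2$. ∎

### The a priori bound

Let $\Pi_n$ be the sharp Fourier projection onto $[-n,n]$. Consider the truncated problem
$$Lu+\Pi_n\big(\partial_xF(u)+G\big)=0,\qquad u=\Pi_nu,\qquad u(0)=\Pi_nu_0. \tag{6}$$
This is an ordinary differential equation in the real Hilbert space $\Pi_nL^2$. Its vector field is measurable in $t$. On bounded sets it is bounded and Lipschitz, uniformly in $t$. Picard iteration gives a unique solution, which continues as long as its $L^2$ norm stays bounded.

Suppose that $u$ solves (1) or (6), with $\|u\|_{L^\infty B^\sigma}\le K$. Then $\|P_NLu\|_{H^{-1}}\le\|P_NF(u)\|_2+\|P_NG\|_2$, so Lemma 1 gives
$$\|u\|_{S^r}\lesssim_K1+\|u\|_{L^\infty B^r}\qquad(\sigma\le r\le\rho). \tag{7}$$
In particular, $\|u\|_{S^\sigma}\le A(K)$ for a constant $A(K)$ independent of $n$ and $T$.

**Proposition 6.** *Let $u$ solve (6) on $[0,T]$, with $\|u\|_{L^\infty B^\sigma}\le K$. For $r\in\{\sigma,\rho\}$, uniformly in $n$,*
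$$\|u\|_{L^\infty B^r}^2\le\|u(0)\|_{B^r}^2+C_KT^{1/2}\big(1+\|u\|_{L^\infty B^r}\big)^2 .$$

*Proof.* Constants in this proof may depend on $K$. Put $Y=1+\|u\|_{L^\infty B^r}$. We must show that
$$\|P_Nu(t)\|_2^2-\|P_Nu(0)\|_2^2\lesssim T^{1/2}N^{-2r}Y^2. \tag{8}$$
The left side equals $2\int_0^t\langle P_NLu,P_Nu\rangle$, so (7) proves (8) for $N<32$.

For $N\ge32$, set
$$\lambda=N/32,\qquad z=P_{\le\lambda}u,\qquad w=u-z,\qquad a=a[u,z].$$
Then $F(u)=aw+F(z)$ and $P_Nw=P_Nu$. Since $\Pi_nu=u$,
$$\frac12\frac d{dt}\|P_Nu\|_2^2=\langle aw,\partial_xP_N^2w\rangle-\langle P_N\partial_xF(z),P_Nu\rangle-\langle P_NG,P_Nu\rangle. \tag{9}$$
The last term is $O(N^{-2r}Y)$, which suffices for (8).

*The first term.* The convolution kernel $k$ of $\partial_xP_N^2$ is odd, and $\int|h\,k(h)|\,dh\lesssim1$ by scaling. Symmetrizing and using the fundamental theorem of calculus, we get
$$\begin{aligned}
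2\langle aw,\partial_xP_N^2w\rangle&=\iint\big(a(x)-a(x')\big)k(x-x')\,w(x)w(x')\,dx\,dx'\\
&=\int_{\mathbb R}\int_0^1h\,k(h)\int a_x(x)\,w\big(x+(1-\theta)h\big)\,w(x-\theta h)\,dx\,d\theta\,dh .
\end{aligned}$$
By (7), $\|z\|_{S^\sigma}\le\|u\|_{S^\sigma}\lesssim1$ and $\|w\|_S\lesssim N^{-r}Y$. Apply Proposition 4 to the two translates of $w$. The time integral of the first term is then $O(T^{1/2}N^{-2r}Y^2)$.

*The second term.* It suffices to prove
$$\|P_N\partial_xF(z)\|_{L^1L^2}\lesssim T^{1/2}N^{-r}Y. \tag{10}$$
We apply the chain rule twice. Put
$$F_j=f^{(j)}(z+\Psi)-f^{(j)}(\Psi),\qquad y=\partial_xP_{\le\lambda}(u+\Psi).$$
Then $F_0=F(z)$, and
$$\partial_xF_j=yF_{j+1}+(P_{>\lambda}\Psi_x)F_{j+1}+z_xf^{(j+1)}(\Psi). \tag{11}$$
For $j=0,1,2$, let $Q_j$ be the sharp Fourier projection onto
$$N/2-jN/8\le|\xi|\le2N+jN/8 .$$

Apply $Q_j$ to (11), for $j=0,1$. Both $y$ and $z_x$ have spectrum in $[-N/16,N/16]$. We may therefore replace $F_{j+1}$ by $Q_{j+1}F_{j+1}$ in the first product, and $f^{(j+1)}(\Psi)$ by $P_{>\lambda}f^{(j+1)}(\Psi)$ in the third. By (H),
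$$\|P_{>\lambda}\Psi_x\|_\infty\lesssim N^{-\rho},\qquad\|P_{>\lambda}f^{(j+1)}(\Psi)\|_\infty\lesssim N^{-\rho-1}.$$
Also $\|F_{j+1}\|_2\lesssim1$ and $\|z_x\|_2\lesssim N$. Hence
$$N\|Q_jF_j\|_2\lesssim\|y\|_\infty\|Q_{j+1}F_{j+1}\|_2+N^{-\rho}\qquad(j=0,1).$$
Lemma 1 gives $\|Q_2F_2\|_2\lesssim N^{-r}Y$, and Bernstein's inequality gives $\|y\|_\infty\lesssim N$. Combining these bounds,
$$\|P_N\partial_xF(z)\|_2\lesssim N\|Q_0F_0\|_2\lesssim\big(1+N^{-1}\|y\|_\infty^2\big)N^{-r}Y .$$
Finally, Lemma 2(i) and (7) give
$$\|y\|_{L^4L^\infty}\lesssim1+\sum_{M\le\lambda}M^{1-\sigma}\lesssim N^{1/2}.$$
Thus $\int_0^TN^{-1}\|y\|_\infty^2\,dt\lesssim T^{1/2}$. This proves (10), and hence (8). ∎

## 5. Proof of the theorem

We first work with solutions in the larger class $L^\infty B^\sigma$. Such a solution has $u_t\in L^\infty H^{-3}$. By interpolation it belongs to $C([0,T];L^2)$, so its initial value is defined and its $B^\sigma$ bound holds at every time.

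Since $H^\sigma\subset B^\sigma$, after enlarging $R$ we may assume that $R\ge1$ and consider all data with $\|u_0\|_{B^\sigma}\le R$. Choose $T$ such that
$$T\le T_1(A(2R)),\qquad C_{2R}T^{1/2}\le1/4,$$
where $C_{2R}$ is the constant in Proposition 6.

**Step 1: existence.** Let $u^n$ solve (6). On any interval $[0,t]\subset[0,T]$ where $u^n$ exists and $\|u^n\|_{B^\sigma}\le2R$, Proposition 6 gives
$$\|u^n\|_{L^\infty B^r}^2\le2\|u_0\|_{B^r}^2+1\qquad(r=\sigma,\rho). \tag{12}$$
For $r=\sigma$, the right side is at most $3R^2<(2R)^2$. By continuity in time, $u^n$ exists and satisfies (12) on all of $[0,T]$.

By Lemma 1, $\partial_xF(u^n)+G$ is bounded in $L^\infty B^{\sigma-1}$. Therefore
$$e(u^n)=(1-\Pi_n)\big(\partial_xF(u^n)+G\big)$$
is $O(n^{1/2-\sigma})$ in $L^\infty H^{-1/2}$. By (7) and Proposition 5, $(u^n)$ is Cauchy in $C([0,T];L^2)$. Its limit $u$ satisfies (12). The $u^n$ are uniformly bounded, so $F(u^n)\to F(u)$ in $L^\infty L^2$. Thus $u$ solves (1).

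**Step 2: the Lipschitz bound and uniqueness.** Let $u$ be any solution with $\|u\|_{L^\infty B^\sigma}\le K$. By (7), $\|\Pi_nu\|_{S^\sigma}\le A(K)$. Moreover,
$$e(\Pi_nu)=(1-\Pi_n)\big(\partial_xF(u)+G\big)+\partial_x\big(F(\Pi_nu)-F(u)\big).$$
The difference $F(\Pi_nu)-F(u)$ is $O(n^{-\sigma})$ in $L^2$ and, by Lemma 1, bounded in $B^\sigma$. It is therefore $O(n^{1/2-\sigma})$ in $H^{1/2}$. The first term is estimated as in Step 1, so $e(\Pi_nu)\to0$ in $L^\infty H^{-1/2}$.

Given two such solutions $u,\tilde u$, apply Proposition 5 to $\Pi_nu$ and $\Pi_n\tilde u$, and let $n\to\infty$. On their common interval of existence,
$$\|u(t)-\tilde u(t)\|_2\le\sqrt2\,\|u(0)-\tilde u(0)\|_2\qquad\text{for }t\le T_1(A(K)). \tag{13}$$
With $K=2R$, this is the Lipschitz bound in part 3. Hypothesis (H) is invariant under time translation, so (13) can be iterated over any finite interval. This proves part 2.

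**Step 3: regularity and continuity in $H^s$.** Suppose now that $u_0\in H^s$. Let $u^{(N)}$ be the solution from Step 1 with datum $P_{\le N}u_0$, whose $B^\sigma$ norm is also at most $R$. By (13), and by (12) with $r=\rho$,
$$\|P_Nu\|_{L^\infty L^2}\le\|u-u^{(N)}\|_{L^\infty L^2}+N^{-\rho}\|u^{(N)}\|_{L^\infty B^\rho}\lesssim\kappa_N(u_0)+N^{-\rho}. \tag{14}$$
By (3), $\sum_NN^{2s}\|P_Nu\|_{L^\infty L^2}^2<\infty$. Each $P_Nu$ is continuous in time with values in $H^s$, so $u=\sum_NP_Nu$ converges in $C([0,T];H^s)$.

Let $\tilde u$ be the solution with another such datum $\tilde u_0$. Use (13) at frequencies $N\le M$ and (14) at frequencies $N>M$. Since $\kappa_N(\tilde u_0)\le\kappa_N(u_0)+\kappa_N(\tilde u_0-u_0)$, (3) gives
$$\|u-\tilde u\|_{L^\infty H^s}^2\lesssim M^{2s}\|u_0-\tilde u_0\|_{H^s}^2+\sum_{N>M}N^{2s}\big(\kappa_N(u_0)^2+N^{-2\rho}\big).$$
Let $\tilde u_0\to u_0$ in $H^s$, and then let $M\to\infty$. This completes part 3.

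**Step 4: the auxiliary spaces.** By (7) and Lemma 2(i), $\|P_Nu\|_{L^4L^\infty}=O(N^{-s})$. Summing over $N$ gives $u\in L^4W^{r,\infty}\subset L^2W^{r,\infty}$ for every $r<s$.

By Lemma 1, $Lu\in L^\infty H^{s-1}$, so $U(-t)u\in H^1(0,T;H^{s-1})$. Extending this function to $t\in\mathbb R$ by reflection and a cutoff shows that $u\in X_T^{s-1,1}$. This completes part 1. ∎
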